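\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\fin}{\mathrm{FIN}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lel}{\mathbb{L}}

\title[Gowers' theorem with multiple operations from one idempotent]{Gowers' Ramsey theorem with multiple operations from one minimal idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Barto\v{s}ov\'a--Kwiatkowska extension of the finite Gowers theorem to multiple tetris operations. There is no induction on the height: the ultrafilters for all heights come at once from a formula involving a single minimal idempotent. The same argument proves directly that ordered finite fans form a Ramsey class.
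\end{abstract}

\maketitle

\section{Introduction}

Gowers \cite{G} proved his Ramsey theorem for $\fin_k$ while studying Lipschitz functions on the sphere of $c_0$. Finitary proofs of its finite form were found by Tyros \cite{T} and Ojeda-Aristizabal \cite{OA}. Barto\v{s}ov\'a and Kwiatkowska \cite{BK} extended the finite form to a family of tetris operations and to colourings of block sequences. They used this extension to show that a group of homeomorphisms of the Lelek fan is extremely amenable.

The purpose of this article is to give a simpler proof of their main Ramsey theorem (Theorem \ref{main} below). The earlier proofs treat the heights $1,\ldots,k$ one after another. In \cite{BK}, following Tyros, each step applies the Milliken--Taylor theorem to make the colour depend only on a type, and then passes to a sequence of pyramids. Lupini \cite{Lu}, who also obtained the infinite version, builds a chain of idempotent ultrafilters by a recursion that introduces a new compact semigroup and a new idempotent at each step. The treatments of Solecki \cite{So}, of Di Nasso, Goldbring and Lupini \cite{DGL}, and of Barrett \cite{Ba} are recursive as well. Hubi\v{c}ka's recent combinatorial proof \cite{Hu} of Gowers' original theorem also inducts on $k$.

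We show that the recursion is unnecessary. Take a \emph{minimal} idempotent $z=(z_j)$ in the semigroup $\Sigma$ of sequences of ultrafilters that respect the tetris operations, and put $x_j=z_0z_1\cdots z_j$ and $y_j=z_j\cdots z_1z_0$. Then the whole chain of idempotents is
\[
e=x\,(yx)^{-1}\,y,
\]
where the inverse is taken in the group $z\Sigma z$. Checking this takes a few lines (Lemma \ref{key}), and the theorem follows by taking iterated limits. We use no Ramsey theorem, only the basic properties of ultrafilters on a semigroup. Unlike the proof in \cite{BK}, ours gives no numerical bounds.

The closest earlier work is \cite[Lemma 2.1]{Lu}. The semigroup $\Sigma$, the ascending and descending products, and the conclusion of Lemma \ref{key} all come from there, as does the use of iterated limits for the multidimensional statement. Layered semigroups go back to Farah, Hindman and McLeod \cite{FHM}, and our set-up is close to that of \cite{Ba}. Minimal idempotents are a standard tool in this area; see \cite{HS,So,AC}. What is new, to our knowledge, is the formula for $e$, together with the direct treatment of fans in Section \ref{sfans}.

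\section{Discussion of results}

\subsection{Gowers' theorem with multiple operations}

Let $\N=\{1,2,\ldots\}$. For $k,n\in\N$, let $\fin_k(n)$ consist of the functions $p:\N\to\{0,\ldots,k\}$ that attain the value $k$ and whose support $\supp(p)=\{i:p(i)\neq0\}$ lies in $\{1,\ldots,n\}$. For finite sets $I,J\subset\N$, write $I<J$ if $\max I<\min J$. A \emph{block sequence} is a sequence $(p_1,\ldots,p_d)$ with $\supp(p_1)<\ldots<\supp(p_d)$. We write $X^{[d]}$ for the set of block sequences of length $d$ with terms in $X$.

For $i\geq1$, the tetris operation $T_i$ lowers by one each value that is at least $i$ and leaves the other values alone. Given $l\in\N$, let $M$ be the finite set of maps $f:\{0,\ldots,l\}\to\{0,\ldots,l\}$ such that
\[
f(0)=0\quad\text{and}\quad f(j)-f(j-1)\in\{0,1\}\quad\text{for }1\leq j\leq l.
\]
Any composition of tetris operations acts on $\fin_l(n)$ as $p\mapsto f\circ p$ for some $f\in M$, and the maximum of $f\circ p$ is $f(l)$. For $k\leq l$ and a block sequence $B=(b_1,\ldots,b_m)$ in $\fin_l(n)$, put
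\[
\langle B\rangle_k=\Big\{\sum_{s=1}^m f_s\circ b_s:\ f_1,\ldots,f_m\in M,\ \max_s f_s(l)=k\Big\}.
\]

\begin{thm}[{\cite[Theorem 2.8]{BK}}]\label{main}
Let $k\leq l$, $d\leq m$ and $r$ be natural numbers. There is an $n$ such that every $r$-colouring of $\fin_k(n)^{[d]}$ is constant on $\langle B\rangle_k^{[d]}$ for some block sequence $B$ of length $m$ in $\fin_l(n)$.
\end{thm}

In \cite{BK} the span of $B$ is written $\big\langle\bigcup_{\vec{i}\in P_{k+1}^l}T_{\vec{i}}(B)\big\rangle_{P_k}$. Its elements are sums of images of the $b_s$ under compositions of tetris operations, where every summand has maximum at most $k$ and some summand has maximum $k$. They all belong to $\langle B\rangle_k$, so Theorem \ref{main} gives the full statement of \cite{BK}.

\subsection{Ordered fans and the Lelek fan}

The \emph{ordered fan} $F(m,l)$ has vertices $(s,j)$, for $1\leq s\leq m$ and $0\leq j\leq l$, with all the $(s,0)$ identified to a single root. Its $s$-th \emph{branch} is $\{(s,j):0\leq j\leq l\}$. It carries two binary relations: $R$ consists of the pairs $((s,j),(s,j'))$ with $j'\in\{j,j+1\}$, and $S$ consists of the pairs $((s,j),(s',j'))$ with $s\leq s'$. Let $\F_<$ be the class of ordered fans. An \emph{epimorphism} is a surjection that maps $R$ onto $R$ and $S$ onto $S$, and $\binom{B}{A}$ denotes the set of epimorphisms from $B$ to $A$.

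\begin{thm}[{\cite[Theorem 2.1]{BK}}]\label{fans}
For all $A,B\in\F_<$ and $r\in\N$ there is a $C\in\F_<$ such that every $r$-colouring of $\binom{C}{A}$ is constant on $\binom{B}{A}\circ g$ for some $g\in\binom{C}{B}$.
\end{thm}

In \cite{BK} this is deduced from Theorem \ref{main} and a further product Ramsey theorem. Here it is obtained by repeating the proof of Theorem \ref{main} over a different alphabet.

Let $\lel_<$ be the projective Fra\"{\i}ss\'e limit of $\F_<$, in the sense of \cite{IS}. The Lelek fan $L$ is a quotient of $\lel_<$, and the quotient map induces a continuous homomorphism from $\Aut(\lel_<)$ to the homeomorphism group of $L$; see \cite{BK} for these constructions. Let $H$ be the closure of its image. A topological group is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point.

\begin{thm}[{\cite[Theorems 2.3 and 2.4]{BK}}]\label{ea}
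Both $\Aut(\lel_<)$ and $H$ are extremely amenable.
\end{thm}

Theorem \ref{main} is proved in Section \ref{smain}. The two applications are proved in Sections \ref{sfans} and \ref{sdyn}.

\section{Preliminaries}

\subsection{Compact semigroups}

By a \emph{compact semigroup} we mean a non-empty semigroup with a compact Hausdorff topology in which $u\mapsto uv$ is continuous for each $v$. The following fact is classical \cite[Chapters 1 and 2]{HS}. We include its proof, the first part of which is the Ellis--Numakura argument.

\begin{lemma}\label{group}
Every compact semigroup $\Sigma$ contains an idempotent $z$ such that $z\Sigma z$ is a group with identity $z$.
\end{lemma}

\begin{proof}
By Zorn's lemma, choose a minimal non-empty closed left ideal $J$, a minimal non-empty closed subsemigroup $E\subset J$, and $z\in E$. Since $Ez$ is a closed subsemigroup of $E$, it equals $E$. Hence the closed subsemigroup $\{u\in E:uz=z\}$ is non-empty, so it equals $E$, and $zz=z$.

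Thus $z\Sigma z\subset J$ is a monoid with identity $z$. Let $g\in z\Sigma z$. The closed left ideal $\Sigma g$ is contained in $J$, so it equals $J$, and $ug=z$ for some $u\in\Sigma$. Then $(zuz)g=z$. A monoid in which every element has a left inverse is a group.
\end{proof}

\subsection{Ultrafilters}

Let $W$ be a semigroup and let $\beta W$ be the space of ultrafilters on $W$, with the points of $W$ identified with the principal ultrafilters. If $\varphi$ is a function on $W$ with finite range, then $\lim_{w\to u}\varphi(w)$ is the value that $\varphi$ takes on a set in $u$. For $u,v\in\beta W$ and $f:W\to W$, the ultrafilters $f(u)$ and $uv$ are defined by
\begin{equation}\label{lim}
\lim_{w\to f(u)}\varphi(w)=\lim_{w\to u}\varphi(f(w)),\qquad
\lim_{w\to uv}\varphi(w)=\lim_{w_1\to u}\lim_{w_2\to v}\varphi(w_1w_2).
\end{equation}
We use the following standard facts \cite[Chapters 3 and 4]{HS}. With this product, $\beta W$ is a compact semigroup in which the sets $\{u:X\in u\}$, for $X\subset W$, are closed. If $X\in u$ and $Y\in v$, then $XY\in uv$. An endomorphism $f$ of $W$ induces a continuous endomorphism of $\beta W$.

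\section{Gowers' theorem with multiple operations}\label{smain}

Fix $k\leq l$, $d\leq m$ and $r$. Call a semigroup $W$ \emph{layered} if it is partitioned into sets $W_0,\ldots,W_l$ with $W_iW_j\subset W_{\max(i,j)}$, and each $f\in M$ acts on it as an endomorphism with $f(W_j)\subset W_{f(j)}$. A sequence $u=(u_0,\ldots,u_l)$ in $\beta W$ is \emph{coherent} if
\[
W_j\in u_j\quad\text{and}\quad f(u_j)=u_{f(j)}\qquad\text{for all }j\leq l\text{ and }f\in M.
\]

\begin{lemma}\label{key}
If a layered semigroup has a coherent sequence, then it has a coherent sequence $e$ such that $e_ie_j=e_je_i=e_j$ whenever $i\leq j$.
\end{lemma}

\begin{proof}
The coherent sequences form a closed subsemigroup $\Sigma$ of $(\beta W)^{l+1}$, with the coordinatewise product. Take $z\in\Sigma$ as in Lemma \ref{group} and put
\[
x_j=z_0z_1\cdots z_j,\qquad y_j=z_j\cdots z_1z_0.
\]
For $f\in M$, the list $f(0),\ldots,f(j)$ runs through $0,\ldots,f(j)$ in order, possibly with repetitions. Each $z_i$ is idempotent, so
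\[
f(x_j)=z_{f(0)}z_{f(1)}\cdots z_{f(j)}=x_{f(j)},
\]
and likewise $f(y_j)=y_{f(j)}$. Also $W_j$ belongs to $x_j$ and to $y_j$. Hence $x,y\in\Sigma$.

Since $xz=x$ and $zy=y$, the product $yx$ lies in the group $z\Sigma z$. Let $h$ be its inverse and put $e=xhy\in\Sigma$. Then
\[
ye=(yxh)y=zy=y,\qquad ex=x(hyx)=xz=x.
\]
Let $i\leq j$. The product $e_j=x_jh_jy_j$ ends with $y_i$, and $y_ie_i=y_i$, so $e_je_i=e_j$. It begins with $x_i$, and $e_ix_i=x_i$, so $e_ie_j=e_j$.
\end{proof}

A \emph{pattern} $\pi$ consists of a partition of $\{1,\ldots,m\}$ into non-empty intervals $I_1<\ldots<I_d$ and of maps $f_1,\ldots,f_m\in M$ with $\max_{s\in I_t}f_s(l)=k$ for each $t$. There are finitely many patterns. For $\bar w=(w_1,\ldots,w_m)\in W^m$, let
\[
\pi(\bar w)=\Big(\prod_{s\in I_1}f_s(w_s),\ \ldots,\ \prod_{s\in I_d}f_s(w_s)\Big),
\]
with the factors in increasing order of $s$. If $\bar w\in W_l^m$, then $\pi(\bar w)\in W_k^d$.

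\begin{prop}\label{ramsey}
Let $W$ be a layered semigroup that has a coherent sequence, and let $c_1,c_2,\ldots$ be $r$-colourings of $W^d$. There is a $\bar w\in W_l^m$ such that, for infinitely many $n$, the colour $c_n(\pi(\bar w))$ is the same for all patterns $\pi$.
\end{prop}

\begin{proof}
Take $e$ from Lemma \ref{key} and a non-principal ultrafilter $q$ on $\N$. Put
\[
c(\bar v)=\lim_{n\to q}c_n(\bar v),\qquad
\gamma=\lim_{v_1\to e_k}\cdots\lim_{v_d\to e_k}c(v_1,\ldots,v_d).
\]
For every pattern $\pi$ and every $t$ we have $\prod_{s\in I_t}f_s(e_l)=\prod_{s\in I_t}e_{f_s(l)}=e_k$. By \eqref{lim}, therefore,
\[
\lim_{w_1\to e_l}\cdots\lim_{w_m\to e_l}c(\pi(w_1,\ldots,w_m))=\gamma.
\]
These are finitely many equations, and $W_l\in e_l$. So we can choose $w_1\in W_l$ for which they all remain true with the first limit removed, then $w_2\in W_l$ in the same way, and so on. In the end $c(\pi(\bar w))=\gamma$ for all $\pi$. The set of $n$ such that $c_n(\pi(\bar w))=\gamma$ for all $\pi$ belongs to $q$, and so is infinite.
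\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W$ be the semigroup of non-empty words over the alphabet $\{0,\ldots,l\}$, under concatenation. Let $W_j$ consist of the words whose largest letter is $j$, and let $M$ act letter by letter. Then $W$ is layered, and the one-letter words $0,1,\ldots,l$ form a coherent sequence.

A tuple $\bar v$ of words in $W_k$, or in $W_l$, codes a block sequence $[\bar v]$. Its $t$-th term is the function on $\N$ whose successive values are $|v_1|+\cdots+|v_{t-1}|$ zeros, then the letters of $v_t$, then zeros. If $\bar w\in W_l^m$ and $B=[\bar w]=(b_1,\ldots,b_m)$, then
\begin{equation}\label{code}
[\pi(\bar w)]=\Big(\sum_{s\in I_t}f_s\circ b_s\Big)_{t=1}^d,
\end{equation}
because each $f_s$ preserves lengths and fixes $0$.

Every $(p_1,\ldots,p_d)\in\langle B\rangle_k^{[d]}$ has the form \eqref{code}. Indeed, write $p_t=\sum_sf_{t,s}\circ b_s$, and choose $i_s$ with $b_s(i_s)=l$. The map $f_{t,s}$ is non-zero exactly when $i_s\in\supp(p_t)$. Hence the sets $J_t=\{s:f_{t,s}\neq0\}$ satisfy $J_1<\ldots<J_d$. Enlarge them to intervals $I_t$ that partition $\{1,\ldots,m\}$, and put $f_s=f_{t,s}$ for $s\in I_t$.

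Suppose now that for each $n$ some colouring $\chi_n$ of $\fin_k(n)^{[d]}$ is a counterexample to the theorem. Put $c_n(\bar v)=\chi_n([\bar v])$ whenever this is defined, and extend $c_n$ arbitrarily to $W^d$. Proposition \ref{ramsey} gives $\bar w\in W_l^m$ and $n\geq|w_1|+\cdots+|w_m|$ such that $c_n(\pi(\bar w))$ does not depend on $\pi$. Then $B=[\bar w]$ is a block sequence in $\fin_l(n)$ and $\chi_n$ is constant on $\langle B\rangle_k^{[d]}$, a contradiction.
\end{proof}

\section{The Ramsey property of $\F_<$}\label{sfans}

A surjection between fans that preserves $R$ sends the root to the root, and it moves along each branch by steps of size $0$ or $1$. Every branch of the target is then the image of a branch. Such a map is an epimorphism exactly when the branches that are not collapsed to the root are sent to branches in non-decreasing order. It follows that the epimorphisms from $F(m,l)$ to $F(d,k)$ are precisely the maps
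\[
h_\pi(s,j)=(t,f_s(j))\qquad(s\in I_t),
\]
where $\pi$ is a pattern.

\begin{proof}[Proof of Theorem \ref{fans}]
If $A$ is a single point or $\binom{B}{A}$ is empty, take $C=B$. Otherwise $A=F(d,k)$ and $B=F(m,l)$ with $1\leq k\leq l$ and $d\leq m$.

This time a letter of \emph{height} $j\leq l$ is a non-decreasing surjection $\alpha$ from $\{0,1,2,\ldots\}$ onto $\{0,\ldots,j\}$. It is determined by its \emph{jumps} $n_1<\ldots<n_j$, where $n_i=\min\alpha^{-1}(i)$, and we denote it by $\alpha_{n_1,\ldots,n_j}$. Let $W$ be the semigroup of non-empty words in these letters, layered by the largest height of a letter, with $f\in M$ acting on each letter by composition.

Fix a non-principal ultrafilter $q$ on $\N$. Let $u_0$ be the letter of height $0$, and for $1\leq j\leq l$ define $u_j\in\beta W$ by
\[
\lim_{w\to u_j}\varphi(w)=\lim_{n_1\to q}\cdots\lim_{n_j\to q}\varphi(\alpha_{n_1,\ldots,n_j}).
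\]
Only increasing tuples matter here, since $q$ is non-principal. The jumps of $f\circ\alpha_{n_1,\ldots,n_j}$ are those $n_i$ with $f(i)>f(i-1)$. There are $f(j)$ of them, and the limits over the other variables can be dropped. So $f(u_j)=u_{f(j)}$, and $u$ is coherent.

Let $\bar v\in W_k^d$, and let $n$ be at least the length of $v_1\cdots v_d$ and at least every jump of its letters. Then $\bar v$ codes an epimorphism $[\bar v]_n:F(n,n)\to A$ as follows. If the $i$-th letter $\alpha$ of $v_1\cdots v_d$ lies in $v_t$, then $(i,j)$ is sent to $(t,\alpha(j))$. The remaining branches are sent to the root. In the same way, each $\bar w\in W_l^m$ codes an epimorphism $[\bar w]_n:F(n,n)\to B$ for all large $n$, and
\[
[\pi(\bar w)]_n=h_\pi\circ[\bar w]_n.
\]

Suppose that for each $n$ a colouring $\chi_n$ shows that $C=F(n,n)$ fails. Put $c_n(\bar v)=\chi_n([\bar v]_n)$ whenever this is defined, and extend $c_n$ arbitrarily to $W^d$. Proposition \ref{ramsey} gives $\bar w$ and an $n$ for which $[\bar w]_n$ is defined and $\chi_n$ is constant on $\binom{B}{A}\circ[\bar w]_n$, a contradiction.
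\end{proof}

\section{Applications to dynamics}\label{sdyn}

For completeness we derive Theorem \ref{ea} by the argument of Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT}, which was transferred to the projective setting in \cite{BK}. Write $G=\Aut(\lel_<)$. Epimorphisms from $\lel_<$ are understood to be continuous. The defining properties of $\lel_<$ are the following.
\begin{itemize}
\item[(L1)] There is an epimorphism from $\lel_<$ to each member of $\F_<$.
\item[(L2)] Each continuous map from $\lel_<$ to a finite set factors through such an epimorphism.
\item[(L3)] If $\phi,\theta:\lel_<\to A$ are epimorphisms with $A\in\F_<$, then $\theta=\phi g$ for some $g\in G$.
\end{itemize}
By (L2), the stabilizers $G_\phi=\{g\in G:\phi g=\phi\}$ of these epimorphisms form a neighbourhood basis at the identity.

\begin{proof}[Proof of Theorem \ref{ea}]
Let $G$ act continuously on a compact Hausdorff space $X$, and let $x_0\in X$. Fix a finite set $E\subset G$ containing the identity, a continuous map $\psi:X\to\mathbb{R}^N$ and $\varepsilon>0$. By compactness, it suffices to find $x\in X$ with $\|\psi(gx)-\psi(x)\|\leq3\varepsilon$ for all $g\in E$.

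Choose an epimorphism $\phi:\lel_<\to A$ such that $\|\psi(gx)-\psi(x)\|\leq\varepsilon$ for all $g\in G_\phi$ and $x\in X$. Partition $\psi(X)$ into finitely many pieces of diameter at most $\varepsilon$. Using (L3), write each epimorphism $\theta:\lel_<\to A$ as $\phi g_\theta$, and colour it by the piece containing $\psi(g_\theta x_0)$. If also $\theta=\phi g$, then $gg_\theta^{-1}\in G_\phi$, so $\psi(gx_0)$ is within $\varepsilon$ of that piece.

By (L2), there is an epimorphism $\rho:\lel_<\to B$ such that $\phi g\in\binom{B}{A}\circ\rho$ for all $g\in E$. By Theorem \ref{fans} and (L1), there is an epimorphism $\rho':\lel_<\to B$ such that $\binom{B}{A}\circ\rho'$ is monochromatic. By (L3), $\rho'=\rho g_0$ for some $g_0\in G$. The epimorphisms $\phi gg_0$, for $g\in E$, then have the same colour, so $x=g_0x_0$ is as required.

Finally, the image of $G$ is dense in $H$, so in any continuous action of $H$ a point fixed by $G$ is fixed by $H$.
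\end{proof}

\end{document}
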